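\documentclass[12pt]{amsart}

\usepackage{amssymb}
\usepackage{enumitem}

\newcommand{\CCC}{\mathcal{C}}
\newcommand{\BBB}{\mathcal{B}}
\newcommand{\LLL}{\mathcal{L}}
\newcommand{\DDD}{\mathcal{D}}
\newcommand{\GGG}{\mathcal{G}}
\newcommand{\MMM}{\mathcal{M}}
\newcommand{\EEE}{\mathcal{E}}
\newcommand{\SSS}{\mathcal{S}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\NN}{\mathbb{N}}
\newcommand{\ph}{\varphi}
\newcommand{\eps}{\varepsilon}
\newcommand{\Mf}{\MMM_f}
\newcommand{\oh}{\overline h}
\newcommand{\uh}{\underline h}
\newcommand{\ovr}{\overline r}
\newcommand{\unr}{\underline r}
\newcommand{\Sing}{\mathrm{Sing}}
\DeclareMathOperator{\lcs}{lcs}
\DeclareMathOperator{\run}{run}
\DeclareMathOperator{\var}{var}

\theoremstyle{plain}
\newtheorem{thma}{Theorem}
\renewcommand{\thethma}{\Alph{thma}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
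\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}

\title[Large deviations and entropy density]{A necessary and sufficient condition for large deviations in systems with non-uniform structure}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We extend the large deviations theorem of Climenhaga, Thompson and Yamamoto from shift spaces to compact metric spaces, weaken its hypotheses, and prove a converse. When the obstructions to specification have zero entropy, or accumulate on a closed set of small pressure, an invariant weakly Gibbs measure satisfies the level-2 large deviations principle with the usual rate function if and only if ergodic measures are entropy dense. Both implications can fail for obstructions of arbitrarily small positive entropy. Applications include synchronized shifts and rank one geodesic flows.
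\end{abstract}

\maketitle

\section{Introduction}

Climenhaga, Thompson and Yamamoto \cite[Theorem A]{CTY} obtained a level-2 large deviations principle for a measure $m$ on a shift space from three hypotheses on a set of words $\GGG$:
\begin{enumerate}[label=\textbf{[A.\arabic*]}]
\item\label{A1} any two words of $\GGG$ can be joined, with a bounded gap, into a word of $\GGG$;
\item\label{A2} every word of length $n$ is within $o(n)$ edits of $\GGG$;
\item\label{A3} $m$ has an upper Gibbs bound on all words, and a lower one on $\GGG$.
\end{enumerate}
We replace \ref{A2} by a condition that is necessary as well as sufficient for a large class of systems, which need not be symbolic.

Throughout, $f$ is a continuous map of a compact metric space $X$ whose entropy function $h$ is finite and upper semicontinuous on the set $\Mf$ of invariant probability measures. This covers all shifts on finite alphabets and all $C^\infty$ maps of closed manifolds. For $\ph\in C(X)$ put
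\[
q^\ph(\mu)=h(\mu)+\int\ph\,d\mu-P(\ph)\quad\text{if }\mu\in\Mf,
\]
and $q^\ph(\mu)=-\infty$ otherwise. The terms in our main result are defined in \S\ref{sec:defs}.

\begin{thma}\label{thm:A}
Let $\ph\in C(X)$, let $m$ be a Borel probability measure on $X$, and let $\GGG,\CCC$ be collections of orbit segments such that
\begin{enumerate}[label=\textup{\textbf{[B.\arabic*]}}]
\item\label{B1} $\GGG$ glues into $X$;
\item\label{B2} $(\CCC,\GGG,\CCC)$ is a decomposition, and $\CCC$ is negligible for $\ph$;
\item\label{B3} $m$ is weakly Gibbs for $\ph$ with respect to $\GGG$.
\end{enumerate}
Consider the following statements.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{a} Ergodic measures are entropy dense in $\Mf$.
\item\label{b} $P(\GGG,\psi)=P(\psi)$ for all $\psi\in C(X)$.
\item\label{c} $m$ satisfies the level-2 large deviations principle with rate function $q^\ph$.
\item\label{d} $\varlimsup_{n}\frac1n\log\int e^{S_n\psi}\,dm=P(\ph+\psi)-P(\ph)$ for all $\psi\in C(X)$.
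\end{enumerate}
Then \ref{a}$\,\Leftrightarrow\,$\ref{b}$\,\Rightarrow\,$\ref{c}$\,\Rightarrow\,$\ref{d}. If $m$ is invariant, all four are equivalent.
\end{thma}

Condition \ref{B1} is a specification property in which the glued orbit is not required to be in $\GGG$. In \ref{B2}, the obstructions $\CCC$ are negligible if they have zero entropy while the equilibrium states do not, or if they accumulate on a closed set that carries no equilibrium state. Condition \ref{B3} is \ref{A3} with subexponential errors and with a small proportion of edits allowed.

The theorem of \cite{CTY} follows from the case in which $\CCC$ is empty, where \ref{b} is automatic (Corollary \ref{cor:CTY}). In general \ref{a} is a real restriction. It mentions neither $\ph$ nor $\GGG$, so the validity of the principle turns out to be a property of the system. For the geodesic flow of a nonpositively curved orientable surface of genus at least two, the property is the absence of flat strips (Theorem \ref{thm:geod}).

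If glued orbits can be kept in $\GGG$, as in \ref{A1}, no decomposition is needed for the sufficiency of \ref{b}.

\begin{thma}\label{thm:B}
Suppose that $\GGG$ glues into itself and that \ref{B3} holds. Then the large deviations upper bound holds with $q^\ph$, and the lower bound holds with $h_\GGG(\mu)+\int\ph\,d\mu-P(\ph)$, where
\[
h_\GGG(\mu):=\inf_{\psi\in C(X)}\Big(P(\GGG,\psi)-\int\psi\,d\mu\Big).
\]
In particular, \ref{c} holds if $P(\GGG,\psi)=P(\psi)$ for a dense set of $\psi$.
\end{thma}

For a shift, this replaces \ref{A2} by an equality of pressures for locally constant functions. That equality is a consequence of \ref{A2} by \cite[Proposition 2.9]{CTY}.

\subsection*{Sharpness}
One would like Theorem \ref{thm:A} to hold under the pressure gap $P(\CCC,\ph)<P(\ph)$ alone, since this is the hypothesis of the uniqueness theorems in \cite{CT2,CT4}. It does not, and zero is the exact threshold for the entropy of $\CCC$.

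\begin{thma}\label{thm:C}
There are shifts of the following kinds. Each satisfies the hypotheses of the uniqueness theorem of \cite{CT2} for $\ph=0$, with $\GGG$ closed under concatenation. Here $m$ is the measure of maximal entropy, and $\kappa>0$ is arbitrary.
\begin{enumerate}[label=\textup{(\arabic*)}]
\item $h(\CCC)=0$, and \ref{a}--\ref{d} hold, but no set of words satisfies both \ref{A2} and \ref{A3}.
\item $h(\CCC)<\kappa$, $h(X)\ge\log2$, and \ref{a} holds but \ref{c} fails.
\item $h(\CCC)<\kappa$, $h(X)\ge\log2$, and \ref{c} holds but \ref{a} fails.
\end{enumerate}
\end{thma}

Under the pressure gap alone we still give a necessary and sufficient condition for \ref{c}, in Proposition \ref{prop:gap}, but it involves $\GGG$ and $\ph$. When \ref{c} fails, we make no claim about principles with other rate functions.

\subsection*{Comparison with other approaches}
The passage from entropy density to lower bounds goes back to Eizenberg, Kifer and Weiss \cite{EKW}. Pfister and Sullivan \cite{PS} developed it for systems with the approximate product property, and \ref{B1} and \ref{B3} are modelled on their hypotheses. Varandas \cite{Va} obtained bounds for weak Gibbs measures under a non-uniform specification property. For non-symbolic homeomorphisms with a decomposition, Climenhaga and Thompson \cite[Theorem 5.7]{CT4} proved the upper bound. An extension of the full principle to non-symbolic systems was anticipated in \cite{CTY}. Chung and Yamamoto \cite{CY} showed that density of periodic measures suffices for the measure of maximal entropy of an irreducible piecewise monotonic map.

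The closest result of `if and only if' type is due to Comman \cite{Co1,Co2}. He shows that entropy density gives the principle for every net of measures for which \ref{d} holds with a true limit, and that this statement about all nets characterizes entropy density. Theorem \ref{thm:A} concerns one given measure and does not assume the limit. By Theorem \ref{thm:C}(3), the principle for one equilibrium state does not imply entropy density in general.

The converse rests on the following observation. If $m$ is invariant, a deviation of length $n$ can be placed between two margins of length $\rho n$. An obstruction that covers a margin costs an extra exponential factor. So a deviation that occurs at the rate $q^\ph$ must mostly occur inside good orbit segments.

Several tools are borrowed. Our local entropies are functions of Ruelle--Lanford type, as in \cite{CJPS}. Edits of orbit segments are those of the Feldman--Katok pseudometric of Kwietniak and {\L}\k{a}cka \cite{KL}. The first example in Theorem \ref{thm:C} uses Feldman's patterns \cite{Fe}.

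\subsection*{Layout of the paper}
Definitions are collected in \S\ref{sec:defs} and consequences in \S\ref{sec:cons}. Theorems \ref{thm:A} and \ref{thm:B} are proved in \S\ref{sec:proofs}. Geodesic flows are treated in \S\ref{sec:geod}, and Theorem \ref{thm:C} in \S\ref{sec:sharp}. The lemmas stated without proof are proved in \S\ref{sec:lemmas}.

\section{Definitions}\label{sec:defs}

\subsection{Large deviations principles}
Let $\MMM$ be the compact space of Borel probability measures on $X$. We use the metric $D(\mu,\nu)=\sup|\int g\,d\mu-\int g\,d\nu|$, the supremum being over $1$-Lipschitz $g\colon X\to[0,1]$. Its balls $B(\mu,\rho)$ are convex. Write $\EEE_n(x)=\frac1n\sum_{j<n}\delta_{f^jx}$.

The measure $m$ satisfies the \emph{level-2 large deviations principle} with an upper semicontinuous rate function $q$ if
\[
\varliminf_n\tfrac1n\log m\{\EEE_n\in U\}\ge\sup_Uq,\qquad
\varlimsup_n\tfrac1n\log m\{\EEE_n\in F\}\le\sup_Fq
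\]
for all open $U$ and closed $F$ in $\MMM$. Put
\[
\unr(\mu)=\lim_{\rho\to0}\varliminf_n\tfrac1n\log m\{\EEE_n\in B(\mu,\rho)\},
\]
and define $\ovr(\mu)$ in the same way with $\varlimsup_n$. Both functions are upper semicontinuous. Since $\MMM$ is compact, the lower bound is equivalent to $\unr\ge q$ and the upper bound to $\ovr\le q$; see \cite[\S4.1]{DZ}.

Set $h=-\infty$ off $\Mf$. By \cite[Theorems 9.11 and 9.12]{Wa},
\begin{equation}\label{eq:dual}
h(\mu)=\inf_{\psi\in C(X)}\Big(P(\psi)-\int\psi\,d\mu\Big).
\end{equation}
Call $\mu\in\Mf$ \emph{entropy approachable} if there are ergodic $\nu_j\to\mu$ with $h(\nu_j)\to h(\mu)$. Ergodic measures are \emph{entropy dense} if every $\mu\in\Mf$ is entropy approachable. We use the standard fact that $(\mu,h(\mu))$ can be approximated using finite convex combinations of ergodic components of $\mu$.

\subsection{Orbit segments, pressure and local entropy}
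A \emph{string} is a finite sequence $u=(u_1,\dots,u_n)$ of points of $X$. We write $|u|=n$, $\EEE(u)=\frac1n\sum\delta_{u_i}$ and $S\psi(u)=\sum\psi(u_i)$. The orbit segment $(x,n)$ is the string $(x,fx,\dots,f^{n-1}x)$. A set of strings of equal length is \emph{$\delta$-separated} if any two of them are more than $\delta$ apart in some coordinate. The closed Bowen ball is denoted by $B_n(x,\delta)$.

For a collection $\DDD$ of orbit segments, let $\Lambda_n(\DDD,\psi,\delta)$ be the supremum of $\sum_{u\in E}e^{S\psi(u)}$ over $\delta$-separated sets $E\subset\DDD$ of segments of length $n$. Then
\[
P(\DDD,\psi)=\sup_{\delta>0}\varlimsup_n\tfrac1n\log\Lambda_n(\DDD,\psi,\delta),\qquad h(\DDD)=P(\DDD,0).
\]
Let $N_n(\DDD,\mu,\rho,\delta)$ be the largest size of such a set $E$ with $\EEE(u)\in B(\mu,\rho)$ for all $u\in E$. Define
\begin{align*}
\oh_\DDD(\mu)&=\lim_{\rho\to0}\sup_{\delta>0}\varlimsup_n\tfrac1n\log N_n(\DDD,\mu,\rho,\delta),\\
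\uh_\DDD(\mu)&=\lim_{\rho\to0}\sup_{\delta>0}\varliminf_n\tfrac1n\log\max_{|\ell-n|\le\rho n}N_\ell(\DDD,\mu,\rho,\delta).
\end{align*}
These functions are upper semicontinuous, and $\uh_\DDD\le\oh_\DDD$. We say that $\DDD$ \emph{accumulates at} $\mu$ if $\EEE(u^j)\to\mu$ for some $u^j\in\DDD$ with $|u^j|\to\infty$. At such measures $\oh_\DDD\ge0$, and elsewhere $\oh_\DDD=-\infty$. The next lemma is close to \cite[Proposition 5.1]{BCFT}.

\begin{lemma}\label{lem:var}
We have $P(\DDD,\psi)=\max_{\mu\in\MMM}(\oh_\DDD(\mu)+\int\psi\,d\mu)$ for all $\psi\in C(X)$, and $\oh_\DDD\le h$.
\end{lemma}

\subsection{Edits, gluing and Gibbs properties}
Let $0<\eps<1$. A string $v$ is an \emph{$\eps$-edit} of $u$ if, after deleting at most $\eps|u|$ entries from each, we obtain strings of equal length whose corresponding entries are within distance $\eps$. Deleting a proportion $\theta$ of the entries of a string moves its empirical measure by at most $\theta$. Hence, for an $\eps$-edit,
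\begin{equation}\label{eq:edit}
\big||v|-|u|\big|\le\eps|u|,\qquad D(\EEE(u),\EEE(v))\le3\eps .
\end{equation}
The following takes the place of \cite[Lemma 2.6]{CTY}.

\begin{lemma}\label{lem:edit}
Given $\delta,\gamma>0$, the following hold for all small $\eps>0$, all $n$, and every $\delta$-separated set $E$ of strings of length $n$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item No string is an $\eps$-edit of more than $e^{\gamma n}$ members of $E$.
\item If one $\eps$-edit of each member of $E$ is chosen, then the chosen strings include an $\eps$-separated set, all of one length, of size at least $e^{-\gamma n}\#E/(2n+1)$.
\end{enumerate}
\end{lemma}

\begin{definition}
The collection $\GGG$ \emph{glues into} $\GGG'$ if for every $\eps>0$ there is $N$ with the following property. For any $u^1,\dots,u^k\in\GGG$ of length at least $N$, some orbit segment in $\GGG'$ has the form $v^1\cdots v^k$, where $v^i$ is an $\eps$-edit of $u^i$. When $\GGG'$ consists of all orbit segments, we say that $\GGG$ \emph{glues into $X$}.
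\end{definition}

\begin{definition}
The measure $m$ is \emph{weakly Gibbs for $\ph$ with respect to $\GGG$} if for every $\eps>0$ there are $\delta>0$ and $N$ such that, for $n\ge N$,
\begin{align}
m(B_n(x,\delta))&\le e^{S_n\ph(x)-nP(\ph)+\eps n}&&\text{for all }x\in X,\label{eq:up}\\
m(B^{\mathrm{ed}}(u,\eps))&\ge e^{S\ph(u)-nP(\ph)-\eps n}&&\text{for all }u\in\GGG\text{ with }|u|=n.\label{eq:low}
\end{align}
Here $B^{\mathrm{ed}}(u,\eps)$ is the closed set of $y$ for which $(y,|u|)$ is an $\eps$-edit of $u$.
\end{definition}

\subsection{Decompositions and negligible obstructions}
The triple $(\CCC,\GGG,\CCC)$ is a \emph{decomposition} if every orbit segment is the concatenation of a \emph{prefix} in $\CCC$, a \emph{core} in $\GGG$ and a \emph{suffix} in $\CCC$. Any of the three may be empty. We fix one such splitting for each segment.

\begin{definition}
The collection $\CCC$ is \emph{negligible for $\ph$} if one of the following holds.
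\begin{enumerate}[label=(N\arabic*)]
\item\label{N1} $h(\CCC)=0$, and every equilibrium state for $\ph$ has positive entropy.
\item\label{N2} There is a closed set $Y$, possibly empty, which has full measure for every measure at which $\CCC$ accumulates, but for no equilibrium state of $\ph$.
\end{enumerate}
\end{definition}

Define $H$ on $\Mf$ as follows. In case \ref{N1}, put $H=0$. In case \ref{N2}, put $H(\mu)=h(\mu)$ if $\mu(Y)=1$, and $H(\mu)=-\infty$ otherwise. Then $H\le h$ is upper semicontinuous, and for every equilibrium state $m_0$,
\begin{equation}\label{eq:H}
H(\mu_t)<h(\mu_t),\quad\text{where }\mu_t=(1-t)\mu+tm_0,\ \mu\in\Mf,\ 0<t\le1 .
\end{equation}
For $R\ge1$, let $\CCC^R$ consist of all subsegments $u'$ of segments $u\in\CCC$ such that $|u'|\ge|u|/R$.

\begin{lemma}\label{lem:neg}
If $\CCC$ is negligible, then for every $R$ we have $\oh_{\CCC^R}\le H$ on $\Mf$ and $P(\CCC^R,\ph)<P(\ph)$.
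\end{lemma}

\section{Consequences of Theorem \ref{thm:A}}\label{sec:cons}

\subsection{Shift spaces}
Let $X$ be a one- or two-sided shift with language $\LLL$, and let $[w]=\{x\in X: x_1\cdots x_{|w|}=w\}$. A set of words is identified with the collection of segments $(x,|w|)$, $x\in[w]$, for $w$ in the set. The two usual notions of pressure then agree. The edit distance between words is the least number of substitutions, insertions and deletions that turn one into the other. Condition \ref{A3} asks for $K_0,K_1>0$ such that
\[
m[x_1\cdots x_n]\le K_1e^{S_n\ph(x)-nP(\ph)},\qquad m[x_1\cdots x_n]\ge K_0e^{S_n\ph(x)-nP(\ph)},
\]
the first for all $x$ and $n$, the second when $x_1\cdots x_n\in\GGG$. A set of words has \emph{(W)-specification} if there is $\tau$ such that any finite list of its words can be joined into a word of $\LLL$ with gaps of length at most $\tau$.

Two words at edit distance $j$ share, in order, at most $j+1$ blocks that cover all but $j$ letters of each. Discard a fixed number of letters, depending on $\eps$, at the ends of these blocks. This shows that
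\begin{equation}\label{eq:symb}
\begin{gathered}
\text{if $x_1\cdots x_n$ and $y_1\cdots y_\ell$ are at edit distance $o(n)$,}\\
\text{then $(y,\ell)$ is an $\eps$-edit of $(x,n)$ for large $n$.}
\end{gathered}
\end{equation}
Thus (W)-specification implies \ref{B1}, condition \ref{A1} implies that $\GGG$ glues into itself, and \ref{A3} implies \ref{B3}.

\begin{corollary}\label{cor:CTY}
If $\GGG\subset\LLL$ has (W)-specification and satisfies \ref{A2} and \ref{A3}, then \ref{c} holds.
\end{corollary}

\begin{proof}
We apply Theorem \ref{thm:A} to the collection of all segments, with no obstructions. Then \ref{B2} and \ref{b} are trivial. For \ref{B1}, edit each word into $\GGG$, join the results and use \eqref{eq:symb}. For \eqref{eq:low}, let $v\in\GGG$ be within $o(n)$ edits of $x_1\cdots x_n$. By \eqref{eq:symb}, $[v]\subset B^{\mathrm{ed}}((x,n),\eps)$ for large $n$. By \eqref{eq:edit} and \ref{A3}, $m[v]\ge e^{S_n\ph(x)-nP(\ph)-o(n)}$.
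\end{proof}

This is \cite[Theorem A]{CTY} with \ref{A1} weakened to (W)-specification. The stronger form of gluing was needed in that paper; see \cite[Remark 2.4]{CTY}.

\subsection{Unique equilibrium states}
Reference measures are supplied by the following result. Recall that $\ph$ has the \emph{Bowen property} on a set of words if the oscillation of $S_{|w|}\ph$ on $[w]$ is bounded over that set.

\begin{theorem}[{\cite[Theorem C and Remark 2.2]{CT2}}]\label{thm:CT}
Suppose that $\LLL=\CCC^p\GGG\CCC^s$, put $\CCC=\CCC^p\cup\CCC^s$, and assume the following.
\begin{enumerate}[label=\textup{(\Roman*)}]
\item\label{I} For each $M$, the set $\GGG(M)$ of words $uvw\in\LLL$ with $u\in\CCC^p$, $v\in\GGG$, $w\in\CCC^s$ and $|u|,|w|\le M$ has (W)-specification.
\item\label{II} $\ph$ has the Bowen property on $\GGG$.
\item\label{III} $P(\CCC,\ph)<P(\ph)$.
\end{enumerate}
Then $\ph$ has a unique equilibrium state $m_\ph$, and it satisfies \ref{A3}.
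\end{theorem}

\begin{corollary}\label{cor:zero}
Assume \ref{I}, \ref{II}, $h(\CCC)=0$ and $P(\ph)>\max_{\mu\in\Mf}\int\ph\,d\mu$. Then $m_\ph$ satisfies \ref{c} if and only if the ergodic measures of positive entropy are weak* dense in $\Mf$.
\end{corollary}

\begin{proof}
Condition \ref{N1} holds, so Lemma \ref{lem:neg} gives \ref{III} and Theorem \ref{thm:A} applies. If \ref{a} holds, approximate the measures $\mu_t$ of \eqref{eq:H}, which have positive entropy, and let $t\to0$.

Conversely, assume the density. Proposition \ref{prop:erg} below gives $\oh_\GGG(\nu)=h(\nu)$ for every ergodic $\nu$ of positive entropy. By upper semicontinuity, $\oh_\GGG\ge0$ on $\Mf$. So $\oh_\GGG=h$ at all ergodic measures, and Lemma \ref{lem:var} gives \ref{b}.
\end{proof}

A word $s$ is \emph{synchronizing} if $us,sv\in\LLL$ implies $usv\in\LLL$.

\begin{corollary}\label{cor:sync}
Let $X$ be a transitive shift with a synchronizing word $s$. Suppose that $\ph$ has the Bowen property on $\LLL$ and that every equilibrium state gives $[s]$ positive measure. Then the equilibrium state is unique, and it satisfies \ref{c} if and only if ergodic measures are entropy dense.
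\end{corollary}

\begin{proof}
Let $\GGG$ consist of the words that begin and end with $s$, and let $\CCC^p=\CCC^s$ consist of the words not containing $s$. By transitivity and synchronization, each word of $\GGG(M)$ extends to a word of $\GGG$ by boundedly many letters, and words of $\GGG$ can be joined by one fixed word. This gives \ref{I}. Condition \ref{N2} holds with $Y=X\setminus[s]$, and Lemma \ref{lem:neg} gives \ref{III}. Now apply Theorems \ref{thm:CT} and \ref{thm:A}.
\end{proof}

\subsection{Geodesic flows}
For a flow $(g_t)$, the principle refers to the measures $\frac1T\int_0^T\delta_{g_tv}\,dt$, and entropy, pressure and ergodicity are those of the flow.

\begin{theorem}\label{thm:geod}
Let $(g_t)$ be the geodesic flow of a closed rank one manifold of nonpositive curvature, with singular set $\Sing$. Let $\ph$ be H\"older with $P(\Sing,\ph)<P(\ph)$, for instance $\ph=0$, and let $m$ be its equilibrium state. Then $m$ satisfies the level-2 large deviations principle with rate function $q^\ph$ if and only if ergodic measures are entropy dense.

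If $\Sing$ has zero entropy, this is equivalent to weak* density of the ergodic measures. For an orientable surface, it is equivalent to the absence of flat strips in the universal cover.
\end{theorem}

\section{Proof of Theorems \ref{thm:A} and \ref{thm:B}}\label{sec:proofs}

After subtracting a constant from $\ph$, we assume that $P(\ph)=0$, and we write $q=q^\ph$. Outer measure is denoted by $m^*$.

\subsection{Upper and lower bounds}

\begin{lemma}\label{lem:upper}
Assume \eqref{eq:up}. For every $\gamma>0$ there is $\delta>0$ such that, for all collections $\DDD,\DDD'$ and all large $k,n$,
\begin{align*}
m^*\{x:(x,n)\in\DDD\}&\le e^{\gamma n}\Lambda_n(\DDD,\ph,\delta),\\
m^*\{x:(x,k)\in\DDD,\ (f^kx,n)\in\DDD'\}&\le e^{\gamma(k+n)}\Lambda_k(\DDD,\ph,\delta)\Lambda_n(\DDD',\ph,\delta).
\end{align*}
\end{lemma}

\begin{proof}
We prove the second bound; the first is the same with one block. Choose $\delta$ so that \eqref{eq:up} holds with radius $2\delta$ and error $\gamma/2$, and so that $\ph$ varies by at most $\gamma/2$ over distance $\delta$. Take maximal $\delta$-separated sets $E\subset\DDD$ and $E'\subset\DDD'$ of lengths $k$ and $n$. For each $x$ in the event, $(x,k+n)$ is within $\delta$ of some $uu'$ with $u\in E$, $u'\in E'$. The points associated with a given $uu'$ lie in a single Bowen ball of radius $2\delta$ centred at one of them. Its measure is at most $e^{S\ph(u)+S\ph(u')+\gamma(k+n)}$. Sum over $u$ and $u'$.
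\end{proof}

For $U\subset\MMM$, let $\DDD^U=\{u:\EEE(u)\in U\}$. By Lemma \ref{lem:var},
\begin{equation}\label{eq:DU}
P(\DDD^U,\ph)\le\max_{\overline U}q .
\end{equation}

\begin{proposition}\label{prop:bounds}
Under \ref{B3}, for every $\mu\in\MMM$,
\[
\uh_\GGG(\mu)+\int\ph\,d\mu\le\unr(\mu)\le\ovr(\mu)\le q(\mu).
\]
\end{proposition}

\begin{proof}
The last inequality follows from Lemma \ref{lem:upper}, \eqref{eq:DU} and upper semicontinuity of $q$.

For the first, suppose that $b=\uh_\GGG(\mu)>-\infty$, and fix $\rho,\gamma>0$. There is $\delta>0$ such that for each large $n$ we can find $\ell$ with $|\ell-n|\le\rho n$ and a $\delta$-separated set $E\subset\GGG$ of length $\ell$, with $\#E\ge e^{n(b-\gamma)}$ and $\EEE(E)\subset B(\mu,\rho)$. Take $\eps<\min(\rho,\gamma)$ as in Lemma \ref{lem:edit}. The sets $B^{\mathrm{ed}}(u,\eps)$, $u\in E$, cover each point at most $e^{\gamma\ell}$ times. By \eqref{eq:edit}, they lie in $\{\EEE_n\in B(\mu,5\rho)\}$. So \eqref{eq:low} gives
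\[
m\{\EEE_n\in B(\mu,5\rho)\}\ge e^{-2\gamma\ell}\sum_{u\in E}e^{S\ph(u)} .
\]
Here $S\ph(u)/\ell=\int\ph\,d\EEE(u)$. Let $n\to\infty$, and then $\gamma,\rho\to0$.
\end{proof}

\subsection{Gluing}

\begin{proposition}\label{prop:glue}
Suppose that $\GGG$ glues into $\GGG'$. Let $\mu=\sum_{i=1}^pa_i\mu_i$ be a convex combination with all $a_i>0$, and suppose that $b=\sum a_i\oh_\GGG(\mu_i)>-\infty$. Then
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\uh_{\GGG'}(\mu)\ge b$;
\item there are ergodic $\nu_j\to\mu$ with $\varliminf h(\nu_j)\ge b$.
\end{enumerate}
\end{proposition}

\begin{proof}
Fix $\rho,\gamma>0$. Choose $\delta>0$ such that, for each $i$ and infinitely many $n_i$, there is a $\delta$-separated set $E_i\subset\GGG$ of length $n_i$ with
\[
\EEE(E_i)\subset B(\mu_i,\rho),\qquad\#E_i\ge e^{n_i(\oh_\GGG(\mu_i)-\gamma)}.
\]
Take $\eps<\rho$ as in Lemma \ref{lem:edit}, and fix such $n_i$ large enough for gluing with precision $\eps$.

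Given positive integers $r_i$, a \emph{cycle} is a concatenation of $r_1$ members of $E_1$, then $r_2$ members of $E_2$, and so on. Its length is $T=\sum r_in_i$. Choose the $r_i$ with $r_in_i/T$ so close to $a_i$ that there are at least $e^{T(b-2\gamma)}$ cycles, each with empirical measure in $B(\mu,2\rho)$.

The concatenations of $k$ cycles form a $\delta$-separated set. Glue each of them to get a segment $v=v^1\cdots v^k\in\GGG'$, where $v^j$ is an $\eps$-edit of the $j$th cycle. Then $|v^j|\le2T$ and $\EEE(v^j)\in B(\mu,5\rho)$. By Lemma \ref{lem:edit}(ii), these segments include an $\eps$-separated set of some length $\ell_k$, with $|\ell_k-kT|\le\eps kT$, of size at least $e^{kT(b-3\gamma)}/(2kT+1)$. For large $n$ take $k=\lfloor n/T\rfloor$; then $|\ell_k-n|\le2\rho n$. As $\rho$ and $\gamma$ are arbitrary, this proves (i).

For (ii), let $\DDD$ be the collection of all these $v$, for all $k$. The count above gives $h(\DDD)\ge b-3\gamma-\rho b$. By Lemma \ref{lem:var}, $\DDD$ accumulates at some $\lambda\in\Mf$ with $h(\lambda)\ge h(\DDD)$.

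Fix an integer $L\ge4T/\rho$. A window of length $L$ in $v$ consists of whole blocks $v^j$ and at most $4T$ other entries. So all but the last $L$ entries of $v$ lie in the closed set
\[
Z=\{x:D(\EEE_L(x),\mu)\le6\rho\}.
\]
It follows that $\lambda(Z)=1$. Some ergodic component $\nu$ of $\lambda$ has $\nu(Z)=1$ and $h(\nu)\ge h(\lambda)$. Since $\nu=\int\EEE_L(x)\,d\nu(x)$, convexity gives $D(\nu,\mu)\le6\rho$.
\end{proof}

By Lemma \ref{lem:var} and the Hahn--Banach theorem,
\begin{equation}\label{eq:hull}
\text{$h_\GGG$ is the least upper semicontinuous concave majorant of $\oh_\GGG$.}
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:B}]
Apply Proposition \ref{prop:glue}(i) with $\GGG'=\GGG$. The case $p=1$ gives $\uh_\GGG=\oh_\GGG$, and the case $p=2$ shows that this function is concave. By \eqref{eq:hull} it equals $h_\GGG$. Both bounds now follow from Proposition \ref{prop:bounds}. Pressures are $1$-Lipschitz in $\psi$, so equality on a dense set gives \ref{b}, and then $h_\GGG=h$ by \eqref{eq:dual}.
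\end{proof}

\subsection{Ergodic measures and the obstructions}
We use the following form of Katok's entropy formula \cite[Theorem 1.1]{Ka}, whose proof does not need invertibility. If $\nu$ is ergodic and $c,\gamma>0$, there is $\delta>0$ such that, for large $n$, every set of outer $\nu$-measure at least $c$ contains $e^{n(h(\nu)-\gamma)}$ points whose segments of length $n$ are $\delta$-separated.

\begin{proposition}\label{prop:erg}
Assume \ref{B2}. If $\nu$ is ergodic and $H(\nu)<h(\nu)$, then $\uh_\GGG(\nu)=h(\nu)$.
\end{proposition}

\begin{proof}
First we claim that, for every $R$,
\begin{equation}\label{eq:rare}
\nu^*\{x:(x,k)\in\CCC^R\}\to0\quad\text{as }k\to\infty .
\end{equation}
If not, intersect these sets with $\{\EEE_k\in B(\nu,\rho)\}$, whose measure tends to $1$. Katok's formula then gives $\oh_{\CCC^R}(\nu)\ge h(\nu)>H(\nu)$, contrary to Lemma \ref{lem:neg}.

Fix $\rho,\gamma>0$. Take $\delta$ from Katok's formula with $c=1/2$, and $\eps<\rho$ from Lemma \ref{lem:edit}. Put $k=\lceil\eps n/4\rceil$ and $R=4/\eps$. If the prefix of $(x,n)$ is longer than $k$, then $(x,k)\in\CCC^R$. If the suffix is longer than $k$, then $(f^{n-k}x,k)\in\CCC^R$.

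By \eqref{eq:rare} and invariance, for all large $n$ there is a set of measure at least $1/2$ on which neither happens and $\EEE_n\in B(\nu,\rho)$. It yields $e^{n(h(\nu)-\gamma)}$ segments of length $n$ that are $\delta$-separated. The core of each is an $\eps$-edit of it, and so has empirical measure in $B(\nu,4\rho)$. Apply Lemma \ref{lem:edit}(ii) to the cores, and let $\rho,\gamma\to0$.
\end{proof}

\subsection{The converse}

\begin{proposition}\label{prop:conv}
Assume \ref{B2} and \eqref{eq:up}, and let $m$ be invariant. If $\mu\in\Mf$ and $\oh_\GGG(\mu)<h(\mu)$, then $\ovr(\mu)<q(\mu)$.
\end{proposition}

\begin{proof}
Let $\GGG_\rho=\{u\in\GGG:D(\EEE(u),\mu)\le3\rho\}$. By Lemma \ref{lem:var} and upper semicontinuity, we can fix $\rho>0$ with
\[
P(\GGG_\rho,\ph)<q(\mu)\le0 .
\]
Put $R=2+2/\rho$. By Lemma \ref{lem:neg}, $P(\CCC^R,\ph)<0$. With $\rho$ and $R$ now fixed, choose a neighbourhood $U\subset B(\mu,\rho)$ of $\mu$ so small that
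\begin{equation}\label{eq:margin}
\tfrac\rho2P(\CCC^R,\ph)+\max_{\overline U}q<q(\mu).
\end{equation}
Let $k=\lceil\rho n/2\rceil$. By invariance, $m\{\EEE_n\in U\}$ is the measure of the set of $x$ with $\EEE_n(f^kx)\in U$. For such $x$, decompose $(x,n+2k)$. There are three cases.

\emph{The prefix and suffix have length at most $k$.} The core then contains $(f^kx,n)$ and has length $\ell\in[n,n+2k]$. For large $n$ it lies in $\GGG_\rho$. There are polynomially many choices for its position and length. By invariance and Lemma \ref{lem:upper}, the outer measure of this case has exponential growth rate at most $P(\GGG_\rho,\ph)$.

\emph{The prefix is longer than $k$.} Since $n+2k\le Rk$, we have $(x,k)\in\CCC^R$, and also $(f^kx,n)\in\DDD^U$. By Lemma \ref{lem:upper} and \eqref{eq:DU}, the growth rate is at most the left side of \eqref{eq:margin}.

\emph{The suffix is longer than $k$.} Then $y=f^kx$ satisfies $(y,n)\in\DDD^U$ and $(f^ny,k)\in\CCC^R$. Invariance and Lemma \ref{lem:upper} give the same bound.

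All three rates are less than $q(\mu)$.
\end{proof}

\subsection{End of the proof}
We first identify the individual measures at which the large deviations estimate holds. Fix an ergodic equilibrium state $m_0$, and define $\mu_t$ as in \eqref{eq:H}.

\begin{proposition}\label{prop:point}
Assume \ref{B1}--\ref{B3}. For $\mu\in\Mf$, the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $\oh_\GGG(\mu)=h(\mu)$;
\item $\mu_t$ is entropy approachable for every $t\in(0,1)$;
\item $\uh_\GGG(\mu)=h(\mu)$.
\end{enumerate}
The set $\SSS$ of such $\mu$ is convex, and $\unr=\ovr=q$ on $\SSS$. If $m$ is invariant, then $\ovr<q$ on $\Mf\setminus\SSS$.
\end{proposition}

\begin{proof}
By \eqref{eq:H} and Proposition \ref{prop:erg}, $m_0$ satisfies (i). Proposition \ref{prop:glue}(ii) therefore shows that every finite convex combination of measures satisfying (i) satisfies (ii).

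Assume (ii). Take ergodic $\nu_j\to\mu_t$ with $h(\nu_j)\to h(\mu_t)$. By \eqref{eq:H} and upper semicontinuity of $H$, we have $H(\nu_j)<h(\nu_j)$ for large $j$. So $\uh_\GGG(\nu_j)=h(\nu_j)$ by Proposition \ref{prop:erg}. Upper semicontinuity gives $\uh_\GGG(\mu_t)\ge h(\mu_t)$, and letting $t\to0$ gives (iii).

Clearly (iii) implies (i). This proves the equivalence and the convexity. The remaining claims are Propositions \ref{prop:bounds} and \ref{prop:conv}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
If \ref{a} holds, then $\SSS=\Mf$. This gives \ref{b} by Lemma \ref{lem:var}, and \ref{c} by Proposition \ref{prop:bounds}.

Assume \ref{b}, so that $h_\GGG=h$. By Proposition \ref{prop:glue}(ii), the closure of $\{(\nu,s):\nu\text{ ergodic},\ s\le h(\nu)\}$ in $\MMM\times\RR$ contains the convex hull of $\{(\mu,s):s\le\oh_\GGG(\mu)\}$. By \eqref{eq:hull}, it contains $(\mu,h(\mu))$ for every $\mu\in\Mf$. This is \ref{a}.

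Varadhan's lemma \cite[Theorem 4.3.1]{DZ} and the variational principle show that \ref{c} implies \ref{d}.

Finally, assume \ref{d}, with $m$ invariant, and fix $\psi$. Covering $\MMM$ by finitely many small balls shows that the left side of \ref{d} is at most $\max(\ovr(\mu)+\int\psi\,d\mu)$. At a maximizing $\mu$,
\[
P(\ph+\psi)\le\ovr(\mu)+\int\psi\,d\mu\le q(\mu)+\int\psi\,d\mu\le P(\ph+\psi).
\]
Thus $\mu$ is an equilibrium state for $\ph+\psi$, and $\ovr(\mu)=q(\mu)$. By Proposition \ref{prop:point}, $\mu\in\SSS$. Lemma \ref{lem:var} now gives $P(\GGG,\ph+\psi)=P(\ph+\psi)$. As $\psi$ was arbitrary, \ref{b} holds.
\end{proof}

\section{Application to geodesic flows}\label{sec:geod}

We prove Theorem \ref{thm:geod}. Let $X$ be the unit tangent bundle, assume $P(\ph)=0$, and put $\Phi(v,t)=\int_0^t\ph(g_sv)\,ds$. Write $\var(\delta)$ for the modulus of continuity of $\ph$. In this section $B_t$ denotes a Bowen ball for the flow.

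\subsection{Known results}
We use the following facts.
\begin{enumerate}[label=(F\arabic*)]
\item\label{F1} The equilibrium state $m$ is unique and fully supported, and is a limit of weighted regular closed geodesics \cite[Theorem A]{BCFT}. It is mixing \cite[Theorem A]{CaT}. The pressure gap holds for $\ph=0$ \cite[Theorem B]{BCFT}.
\item\label{F2} There is a continuous function $\lambda\ge0$ such that, for invariant $\mu$, we have $\int\lambda\,d\mu=0$ if and only if $\mu(\Sing)=1$ \cite[\S3]{BCFT}. Given $\eta,\delta>0$, there is $\tau$ such that any finite list of segments with both endpoints in $\{\lambda\ge\eta\}$ is $\delta$-shadowed by one orbit, with any prescribed transition times at least $\tau$ \cite[Theorem 4.1]{BCFT}.
\item\label{F3} Let $\BBB(\eta)$ be the segments on which the average of $\lambda$ is less than $\eta$. Removing from a segment its longest initial part in $\BBB(\eta)$, and then the longest final part of the remainder in $\BBB(\eta)$, leaves a core in a collection $\GGG(\eta)$. For all small $\eta$, this decomposition satisfies the hypotheses of \cite[Theorem A]{CT4}; see \cite[\S3]{BCFT}. By the Gibbs bounds of \cite[\S4]{CT4}, for all small $\delta$ there is $Q=Q(\eta,\delta)$ such that, for large $t$,
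\begin{align*}
m(B_t(v,\delta))&\le Qe^{\Phi(v,t)+t\var(\delta)}&&\text{for all }v,\\
m(B_t(v,\delta))&\ge Q^{-1}e^{\Phi(v,t)}&&\text{for }(v,t)\in\GGG(\eta).
\end{align*}
\end{enumerate}

\subsection{The time-one map}
Let $f=g_1$, with potential $\Phi(\cdot,1)$. Define the continuous affine map $\pi\nu=\int_0^1(g_t)_*\nu\,dt$ on $\MMM$. It sends $\Mf$ onto the flow-invariant measures, preserving entropy and free energy. It sends $f$-ergodic measures to flow-ergodic ones. Since $m$ is $f$-ergodic by \ref{F1}, it is the only $\nu\in\Mf$ with $\pi\nu=m$. So $m$ is the only equilibrium state for $f$.

Fix $\eta>0$ such that $V=\{\lambda>\eta\}$ is nonempty. Let $\GGG$ consist of the segments $(v,n)$ with $v,f^nv\in V$. Let $\CCC$ consist of the segments with no entry in $V$, except possibly the first. Cutting at the first and last visits to $V$ gives a decomposition. Condition \ref{N2} holds with $Y=X\setminus V$, since $m(V)>0$. Condition \ref{B1} follows from \ref{F2} with integer transition times. The bound \eqref{eq:up} follows from \ref{F3} and uniform continuity of the flow.

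To prove \eqref{eq:low}, fix a closed geodesic through some $v_0\in V$, and let $2c>0$ be the average of $\lambda$ along it. Let $\theta,\delta>0$ be small, with $\lambda$ varying by at most $c$ over distance $\delta$. Given $(v,n)\in\GGG$ with $n$ large, choose a multiple $k\in[\theta n,2\theta n]$ of the period. By \ref{F2}, one segment of length $n+2k+2\tau\le2n$ shadows $(v_0,k)$, $(v,n)$ and $(v_0,k)$ in turn.

The integral of $\lambda$ over its first $k$ units of time is at least $c\theta n$, and the same holds for the last $k$. Take $\eta'\le c\theta/2$ small enough for \ref{F3}. As $\lambda\ge0$, no initial or final part of length at least $k$ lies in $\BBB(\eta')$. So the $\GGG(\eta')$-core contains the part that shadows $(v,n)$. By \ref{F3} and invariance of $m$,
\[
m(B_n(v,2\delta))\ge Q^{-1}\exp\big(\Phi(v,n)-n\var(\delta)-(4\theta n+2\tau)\|\ph\|\big).
\]
Since $\theta$ and $\delta$ are arbitrarily small, \eqref{eq:low} follows. Thus Proposition \ref{prop:point} applies to $f$. Its set $\SSS$ equals $\{\mu\in\Mf:\unr(\mu)=q(\mu)\}$, so it does not depend on $\eta$.

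\subsection{Return to the flow}
The empirical measure of the flow at time $T$ differs from $\pi\EEE_{\lfloor T\rfloor}(v)$ by $O(1/T)$. By compactness, the lower and upper local rates for the flow at $\mu$ both lie between $\sup_{\pi\nu=\mu}\unr(\nu)$ and $\sup_{\pi\nu=\mu}\ovr(\nu)$, and the last supremum is attained when the fibre is nonempty. Hence the upper bound always holds, and the lower bound holds at an invariant $\mu$ exactly when $\mu\in\pi\SSS$. The set $\pi\SSS$ has the following properties.
\begin{itemize}
\item It is convex, and its members are entropy approachable for the flow. This follows from Proposition \ref{prop:point}, letting $t\to0$ in (ii).
\item It contains $\mu$ whenever $\mu_j\in\pi\SSS$, $\mu_j\to\mu$ and $\varliminf h(\mu_j)\ge h(\mu)$, because the lower local rate is upper semicontinuous.
\item It contains every flow-ergodic $\mu$ with $\mu(\Sing)<1$. Indeed, for small $\eta$ some $f$-ergodic component $\nu$ of $\mu$ has $\nu(V)>0$ and $\pi\nu=\mu$, and Proposition \ref{prop:erg} applies.
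\end{itemize}
By the first property, the principle implies entropy density. Conversely, ergodic measures near $(1-t)\mu+tm$ are not supported on the closed set $\Sing$. So entropy density and the last two properties put every invariant $\mu$ in $\pi\SSS$.

Suppose now that $\Sing$ has zero entropy and that ergodic measures are only weak* dense. The same argument puts every measure supported on $\Sing$ in $\pi\SSS$. Then $\pi\SSS$ contains all ergodic measures, and by the first two properties it contains all invariant measures.

On a surface, the Lyapunov exponents vanish on $\Sing$, so $\Sing$ has zero entropy by Ruelle's inequality. Coud\`ene and Schapira \cite[Theorem 1.2]{CS} proved that, for a compact orientable nonpositively curved surface of negative Euler characteristic, ergodic measures are dense if and only if the universal cover has no flat strip. This completes the proof of Theorem \ref{thm:geod}.\qed

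\section{Sharpness of the hypotheses}\label{sec:sharp}

The shifts in this section are two-sided, $\ph=0$, and $h_X$ denotes topological entropy. In each example $\GGG$ is closed under concatenation. To check \ref{I}, it is then enough to extend every word of $\GGG(M)$ to a word of $\GGG$ by a number of letters bounded in terms of $M$.

\subsection{Proof of Theorem \ref{thm:C}(1)}
Let $\lcs(u,v)$ be the length of a longest common subsequence of two words. We use the following splitting principle. If $u$ is cut into $r$ pieces and $v$ into $s$ pieces, then a common subsequence splits into at most $r+s$ parts. Each part matches a subword of one piece of $u$ with a subword of one piece of $v$, and these subwords are disjoint.

\emph{Step 1: Feldman patterns.} Let $N_k=2^{k+6}$. For each $k\ge0$ we construct words $B^k_0,\dots,B^k_{N_k}$ of a common length $\ell_k$, and constants $\theta_k\le1/16$ and $c_k$, such that
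\begin{equation}\label{eq:lcs}
\lcs(u,v)\le\theta_k(|u|+|v|)+c_k
\end{equation}
whenever $u$ and $v$ are subwords of $(B^k_i)^\infty$ and $(B^k_j)^\infty$ with $i\ne j$. For $k=0$, take distinct letters and $\theta_0=c_0=0$. Given stage $k$, choose an integer $M=M_k\ge N_k(1+c_k)$ and put
\[
B^{k+1}_j=\Big((B^k_1)^{M^{j+1}}\cdots(B^k_{N_k})^{M^{j+1}}\Big)^{M^{N_{k+1}-j}},\qquad0\le j\le N_{k+1}.
\]
Note that $B^k_0$ is not used.

Let $u,v$ be subwords of $(B^{k+1}_i)^\infty$ and $(B^{k+1}_j)^\infty$, with $i<j$. Cut them into runs of the words $B^k_l$. Full runs have length $L=M^{i+1}\ell_k$ in $u$, and at least $ML$ in $v$. So there are $r\le|u|/L+2$ and $s\le|v|/(ML)+2$ runs, respectively.

Matches between runs of different words contribute at most $\theta_k(|u|+|v|)+c_k(r+s)$ to a common subsequence. Each run of $v$ is matched into an interval $I$ of $u$, and these intervals are disjoint. At most $|I|/N_k+L$ positions of $I$ belong to runs of that same word. So the remaining matches number at most $|u|/N_k+sL$. This proves \eqref{eq:lcs} at stage $k+1$, with $\theta_{k+1}=\theta_k+2/N_k$ and $c_{k+1}=4c_k+2\ell_{k+1}$. Finally, $\sum_k2/N_k=1/16$.

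\emph{Step 2: The shift.} Add a letter $\ast$. The \emph{generators} are $\ast$ and the words $g_k=(B^k_0)^{r_k}\ast$ for $k\ge1$, where $r_k\ge48c_k+2$. Let $\GGG$ be the set of concatenations of generators, and let $X$ be the shift whose language consists of their subwords. Clearly $h_X>0$.

Let $\CCC^p$ be the suffixes of generators and $\CCC^s$ the words of $\LLL$ without $\ast$. This is a decomposition. A word of $\CCC^s$ that follows $\ast$ is a prefix of a generator. So a word of $\GGG(M)$ extends to $\GGG$ by completing at most two generators, chosen from a finite list. This gives \ref{I}.

For each $k$, every sufficiently long word without $\ast$ lies in a concatenation of words of stage $k+1$. These words use $B^k_1,\dots,B^k_{N_k}$ equally often. There are thus at most $\ell_kN_k^{n/\ell_k+2}$ such words of length $n$, so $h(\CCC)=0$. Also, the frequency in them of a fixed word of length $r$ is determined up to $O(r/\ell_k)+o(1)$. So $\CCC$ accumulates at a single measure $\mu_\infty$. The words $g_k$ show that $\GGG$ accumulates there too. By Lemma \ref{lem:var},
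\[
P(\CCC,\psi)=\int\psi\,d\mu_\infty\le P(\GGG,\psi).
\]
The decomposition gives $P(\psi)\le\max(P(\CCC,\psi),P(\GGG,\psi))$, so \ref{b} holds. Theorems \ref{thm:CT} and \ref{thm:A} now give \ref{a}--\ref{d}.

\emph{Step 3: Failure of edit approachability.} Let $w=B^J_1\in\LLL$. For $1\le k<J$, the word $w$ is made of runs of the $B^k_i$ with $i\ge1$, each of length at least $M_k$. For any subword $u$ of $w$, splitting and \eqref{eq:lcs} give
\[
\lcs(u,g_k)\le\tfrac1{16}(|u|+|g_k|)+c_k(|u|/M_k+3)\le\tfrac18(|u|+|g_k|).
\]
Suppose that $v\in\GGG$ is within $|w|/2$ edits of $w$. Then $|v|\le\frac32|w|$, so $v$ uses only $\ast$ and the $g_k$ with $k<J$. Summing over its generators gives $\lcs(w,v)\le\frac5{16}|w|$. But $\lcs(w,v)\ge|w|/2$. So $w$ is more than $|w|/2$ edits away from $\GGG$.

Now let $\GGG'$ satisfy \ref{A3} for $m$. Take $w'\in\GGG'$ of large length $n$, and put $k=\lceil n/20\rceil$. By invariance and the upper Gibbs bound, the cylinders $[uw'v]$ with $|u|=|v|=k$ in which $u$ or $v$ has no $\ast$ have total measure at most $e^{-h_X(n+k)+o(n)}$. This is less than $m[w']$. So in some word $uw'v\in\LLL$ both $u$ and $v$ contain $\ast$, and $w'$ is within $2k$ edits of $\GGG$. If $\GGG'$ also satisfied \ref{A2}, then for large $J$ the word $B^J_1$ would be within $\ell_J/2$ edits of $\GGG$, a contradiction.\qed

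\subsection{A common framework for parts (2) and (3)}
The alphabet is $\{a,b,c\}$, and $|w|_a$ is the number of $a$'s in $w$. Let $\chi(t)=-t\log t-(1-t)\log(1-t)$. For $\beta\in[0.9,1)$, at most $e^{n\kappa(\beta)}$ words of length $n$ have $|w|_a>\beta n$, where
\[
\kappa(\beta)=\chi(1-\beta)+(1-\beta)\log2 .
\]
We have $\kappa(0.9)<0.4<\log2$, and $\kappa(\beta)\to0$ as $\beta\to1$. Fix $\alpha\in(0.95,1)$ with $\kappa(\alpha)<\kappa$.

Both shifts are defined by forbidding certain words with $|w|_a>\alpha|w|$. So they contain $\{b,c\}^{\mathbb Z}$, and $h_X\ge\log2$. For $\beta\in[0.9,\alpha]$, put
\begin{align*}
\CCC_\beta&=\{w\in\LLL:|w|_a>\beta|w|\},\\
\GGG_\beta&=\{w\in\LLL:|z|_a\le\beta|z|\text{ for every prefix or suffix $z$ of }w\}.
\end{align*}
Removing the longest prefix in $\CCC_\beta$, and then the longest suffix of the remainder in $\CCC_\beta$, leaves a word of $\GGG_\beta$. So we have a decomposition with $h(\CCC_\beta)\le\kappa(\beta)<h_X$.

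In a concatenation of words of $\GGG_\beta$, a subword that crosses a junction has $a$-frequency at most $\beta$ and is not forbidden. As $b\in\GGG_\beta$, it follows that $\GGG_\beta$ is closed under concatenation. We take $\GGG=\GGG_\alpha$ and $\CCC=\CCC_\alpha$. For $w\in\GGG(M)$,
\begin{equation}\label{eq:GM}
|z|_a\le\alpha|z|+2M\quad\text{for every prefix or suffix $z$ of $w$.}
\end{equation}
Only \ref{I} remains to be checked in Theorem \ref{thm:CT}.

\subsection{Proof of Theorem \ref{thm:C}(2)}
Choose $\alpha'\in(\alpha,1)$ and an integer $K$ with $\alpha'K>\alpha(K+1)$. Let $n_k$ be an increasing sequence of multiples of $20$ with $n_{k+1}/n_k\to\infty$, and put $T_k=(K+1)n_k$. The forbidden words of \emph{level} $k$ are the words $uv$ with
\[
|u|=Kn_k,\quad|v|=n_k,\quad|u|_a\ge\alpha'|u|,\quad|v|_a\le0.9|v| .
\]

\emph{Connecting words.} If $w\in\LLL$, then $b^\infty wa^\infty\in X$. Indeed, suppose that this sequence contains a forbidden word $uv$. Then $v$ does not meet the left tail and $u$ does not meet the right tail. Any point of $X$ extending $w$ has at least as many $a$'s in the positions of $u$, and at most as many in the positions of $v$. It would therefore contain a forbidden word too.

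Let $z_k=a^{T_k}(a^{19}b)^{T_k/20}b^{T_k}$. We claim that a sequence $\cdots z_kw^1z_kw^2z_k\cdots$ with $w^i\in\LLL$ contains no forbidden word of level at most $k$. A window of length at most $T_k$ lies in some $b^\infty w^ia^\infty$, in $a^\infty(a^{19}b)^\infty$, or in $(a^{19}b)^\infty b^\infty$. The first case was just treated. In the second, $|v|_a\ge0.95|v|$, and in the third, $|u|_a\le0.95|u|$. This proves the claim.

\emph{Condition \ref{I}.} Let $w\in\GGG(M)$. As above, $b^\infty wz_kb^\infty$ has no forbidden word of level at most $k$. By \eqref{eq:GM}, a window of length $T_j$ not contained in $w$ has at most $\alpha T_j+2M+2T_k$ letters $a$. If $k$ is large in terms of $M$, this is less than $\alpha'Kn_j$ for all $j>k$. So the sequence lies in $X$. Then $b^Jwz_kb^J\in\GGG$ as soon as $\alpha J\ge2M+2T_k$.

\emph{Entropy density.} It suffices to treat $\mu=\sum_{i=1}^pa_i\mu_i$ with the $\mu_i$ ergodic and $a_i>0$. Fix $0<\rho<(\alpha'-0.9)/6$. Let $k$ be large and $\ell=\sqrt{n_kn_{k+1}}$. By the ergodic and Shannon--McMillan--Breiman theorems, there are at least $e^{a_i\ell(h(\mu_i)-\rho)}$ words $w^i\in\LLL$ of length $\lfloor a_i\ell\rfloor$ whose empirical measures and $a$-frequencies are within $\rho$ of those of $\mu_i$.

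Let $Z$ be the shift of all concatenations of the cycles $w^1z_k\cdots w^pz_k$. We have $|z_k|=o(\ell)$ and $\ell=o(n_{k+1})$. So every window of length at least $n_{k+1}$ has $a$-frequency within $3\rho$ of $\mu[a]$, which excludes forbidden words of level greater than $k$. Together with the claim, this gives $Z\subset X$. For large $k$, the entropy of $Z$ is at least $h(\mu)-2\rho$, and all its invariant measures are within $2\rho$ of $\mu$. An ergodic measure of maximal entropy on $Z$ is the required approximation.

\emph{Failure of the principle.} Let $\delta_a$ be the point mass at $a^\infty\in X$, so that $q^0(\delta_a)=-h_X$. For $\beta\in(\alpha',1)$, the set $U=\{\nu:\nu[a]>\beta\}$ is a neighbourhood of $\delta_a$. If $\EEE_{Kn_k}(x)\in U$, then the next $n_k$ letters of $x$ have $a$-frequency greater than $0.9$. The upper Gibbs bound gives
\[
m\{\EEE_{Kn_k}\in U\}\le K_1\exp\big(Kn_k\kappa(\beta)+0.4n_k-(K+1)n_kh_X\big).
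\]
Letting $k\to\infty$ and then $\beta\to1$, we get $\unr(\delta_a)\le-h_X-(\log2-0.4)/K<q^0(\delta_a)$.\qed

\subsection{Proof of Theorem \ref{thm:C}(3)}
Let $\run(w)$ be the length of the longest run of $a$'s in $w$. Forbid the words with
\[
|w|_a-\run(w)>\alpha|w| .
\]
If $w\in\LLL$, then $b^\infty wb^\infty\in X$. By \eqref{eq:GM}, $b^Jwb^J\in\GGG$ whenever $w\in\GGG(M)$ and $\alpha J\ge2M$. This gives \ref{I}.

Let $\nu\ne\delta_a$ be ergodic. Then $\run(x_1\cdots x_n)=o(n)$ almost surely, and so $\nu[a]\le\alpha$. The measure $t\delta_a+(1-t)\delta_b$ with $\alpha<t<1$ is therefore not a limit of ergodic measures. So \ref{a} fails.

For the same $\nu$ and any $\eps>0$, the ergodic theorem shows that
\[
b^{\lceil\eps n\rceil}x_1\cdots x_nb^{\lceil\eps n\rceil}\in\GGG
\]
with $\nu$-probability tending to $1$. Hence $\oh_\GGG(\nu)=h(\nu)$. As in the proof of Theorem \ref{thm:B}, $\uh_\GGG=\oh_\GGG$ is concave and upper semicontinuous. Thus $\uh_\GGG(\mu')=h(\mu')$ for every $\mu'\in\Mf$ with no atom at $a^\infty$.

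Next we bound the measure of $[a^jw]$ for $w\in\GGG$ and $0\le j\le n$. Fix an integer $J\ge1/(\alpha-0.9)$, and let $u,v\in\GGG_{0.9}$ have length $Jn$. We claim that $ua^jwv\in\GGG$. A subword of $b^\infty ua^jwvb^\infty$ that misses the block $a^j$ lies in a concatenation of words of $\GGG$. Any other subword is $z=z'a^iz''$, where $a^i$ is its intersection with that block, and
\[
|z|_a-\run(z)\le|z'|_a+|z''|_a\le\alpha|z| .
\]
So the word lies in $\LLL$. The conditions on prefixes and suffixes hold because $0.9Jn+j\le\alpha Jn$. This proves the claim.

The number of words of a given length in $\GGG_{0.9}$ is supermultiplicative. Since $h(\CCC_{0.9})<h_X$, its growth rate is $h_X$. There are thus $e^{2Jnh_X+o(n)}$ pairs $(u,v)$. By invariance and the lower Gibbs bound,
\begin{equation}\label{eq:aw}
m[a^jw]\ge\sum_{u,v}m[ua^jwv]\ge e^{-h_X(j+|w|)-o(n)}.
\end{equation}

Write an arbitrary $\mu\in\Mf$ as $t\delta_a+(1-t)\mu'$, with $\mu'$ as above. Take $j=\lfloor tn\rfloor$. Sum \eqref{eq:aw} over the words $w\in\GGG$ of length about $(1-t)n$ counted by $\uh_\GGG(\mu')$, taking $w$ empty if $t=1$. This gives
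\[
\unr(\mu)\ge(1-t)h(\mu')-h_X=q^0(\mu).
\]
The upper bound is part of Proposition \ref{prop:bounds}, so \ref{c} holds.\qed

\subsection{A criterion under the pressure gap}
In the last example, deviations occur inside good words whose margins are proportionally long. Allowing such margins gives an exact criterion, with no hypothesis of gluing or negligibility. We return to a general system $(X,f)$ and assume that $P(\ph)=0$.

\begin{proposition}\label{prop:gap}
Let $m$ be invariant and satisfy \ref{B3}, and let $(\CCC,\GGG,\CCC)$ be a decomposition with $P(\CCC,\ph)<0$. Fix an integer $K\ge1$ with $K\,P(\CCC,\ph)<\min\ph$. Let $\GGG(U,n)$ consist of the segments of $\GGG$, of length at most $(2K+1)n$, that have a subsegment of length $n$ in $\DDD^U$. Then \ref{c} holds if and only if
\[
\sup_{\delta>0}\varliminf_n\frac1n\log\max_N\Lambda_N(\GGG(U,n),\ph,\delta)\ge q^\ph(\mu)
\]
for every $\mu\in\Mf$ and every neighbourhood $U$ of $\mu$.
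\end{proposition}

\begin{proof}
Assume \ref{c}. For $x$ with $\EEE_n(f^{Kn}x)\in U$, decompose $(x,(2K+1)n)$. By Lemma \ref{lem:upper} and invariance, the event that the prefix or suffix is longer than $Kn$ has growth rate at most $K\,P(\CCC,\ph)<\min\ph\le q^\ph(\mu)$. Outside this event the core lies in $\GGG(U,n)$. There are polynomially many choices for its position and length, so Lemma \ref{lem:upper} gives the stated inequality.

Conversely, let $U=B(\mu,\rho)$, and let $E\subset\GGG(U,n)$ be $\delta$-separated of length $N$. Given $\gamma>0$, take $\eps<\gamma$ as in Lemma \ref{lem:edit} with $4(2K+1)\eps<\rho$. If $u\in E$ and $y\in B^{\mathrm{ed}}(u,\eps)$, then some subsegment of $(y,N)$ is a $(2K+1)\eps$-edit of the distinguished subsegment of $u$. So $\EEE_n(f^iy)\in B(\mu,2\rho)$ for some $0\le i<N$. By invariance, Lemma \ref{lem:edit}(i) and \eqref{eq:low},
\[
N\,m\{\EEE_n\in B(\mu,2\rho)\}\ge e^{-2\gamma N}\sum_{u\in E}e^{S\ph(u)}.
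\]
This gives $\unr(\mu)\ge q^\ph(\mu)$. The upper bound is part of Proposition \ref{prop:bounds}.
\end{proof}

\section{Proofs of Lemmas}\label{sec:lemmas}

\begin{proof}[Proof of Lemma \ref{lem:var}]
We have $S\psi(u)=|u|\int\psi\,d\EEE(u)$. Restricting to segments with empirical measure near $\mu$ gives $P(\DDD,\psi)\ge\oh_\DDD(\mu)+\int\psi\,d\mu$. The right side is upper semicontinuous in $\mu$, so it has a maximum. Let $s$ be any real number greater than that maximum. Every $\mu$ has a radius $\rho$ such that, for all $\delta$,
\[
\varlimsup_n\tfrac1n\log N_n(\DDD,\mu,\rho,\delta)+\sup_{\nu\in B(\mu,\rho)}\int\psi\,d\nu<s .
\]
Finitely many of these balls cover $\MMM$, so $P(\DDD,\psi)\le s$. Finally, $\oh_\DDD(\mu)\le P(\psi)-\int\psi\,d\mu$ for all $\psi$, and \eqref{eq:dual} gives $\oh_\DDD\le h$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:edit}]
Partition $X$ into $r$ sets of diameter at most $\delta$, and let $\eps\le\delta/2$. Suppose that $v$ is an $\eps$-edit of $u\in E$, so that $|v|\le2n$. Record the positions deleted from $u$, the positions deleted from $v$, and the partition elements containing the deleted entries of $u$. For fixed $v$, two members of $E$ with the same record are within $\delta$ in every coordinate, and hence equal. With $\chi$ as in \S\ref{sec:sharp}, the number of records is at most
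\[
\Big(\sum_{j\le\eps n}\binom{2n}{j}\Big)^2r^{\eps n}\le\exp\big(n(4\chi(\eps/2)+\eps\log r)\big).
\]
This is at most $e^{\gamma n}$ for small $\eps$, which proves (i).

For (ii), take $\eps$ so small that (i) holds for $2\eps$. At least $\#E/(2n+1)$ members of $E$ have chosen edits of one common length. Take a maximal $\eps$-separated set $F$ among these edits. Each of those members of $E$ has a $2\eps$-edit in $F$, and (i) gives the bound on $\#F$.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:neg}]
Assume \ref{N1}. A segment of length $k$ in $\CCC^R$ lies in a segment of $\CCC$ of length $p\in[k,Rk]$. There are at most $(Rk)^2$ choices for $p$ and the position. For a fixed choice, separated subsegments come from separated segments. Hence
\[
\Lambda_k(\CCC^R,0,\delta)\le(Rk)^2\max_{k\le p\le Rk}\Lambda_p(\CCC,0,\delta).
\]
So $h(\CCC^R)\le0$, and $\oh_{\CCC^R}\le0=H$ by Lemma \ref{lem:var}.

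Assume \ref{N2}. If $u'$ is a subsegment of $u$ with $|u'|\ge|u|/R$, then $\EEE(u')\le R\,\EEE(u)$. So if $\CCC^R$ accumulates at $\nu'$, then $\nu'\le R\nu$ for some $\nu$ at which $\CCC$ accumulates, and therefore $\nu'(Y)=1$. Together with $\oh_{\CCC^R}\le h$, this gives $\oh_{\CCC^R}\le H$.

In both cases, $P(\CCC^R,\ph)\le\max_{\mu\in\Mf}(H(\mu)+\int\ph\,d\mu)$ by Lemma \ref{lem:var}. The maximum is attained. We have $H\le h$, with strict inequality at every equilibrium state, so the maximum is less than $P(\ph)$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BCFT} K. Burns, V. Climenhaga, T. Fisher and D. J. Thompson, \emph{Unique equilibrium states for geodesic flows in nonpositive curvature}, Geom. Funct. Anal. \textbf{28} (2018); arXiv:1703.10878.

\bibitem{CaT} B. Call and D. J. Thompson, \emph{Equilibrium states for self-products of flows and the mixing properties of rank 1 geodesic flows}, J. Lond. Math. Soc. \textbf{105} (2022); arXiv:1906.09315.

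\bibitem{CY} Y. M. Chung and K. Yamamoto, \emph{Large deviation principle for piecewise monotonic maps with density of periodic measures}, Ergodic Theory Dynam. Systems \textbf{43} (2023).

\bibitem{CT2} V. Climenhaga and D. J. Thompson, \emph{Equilibrium states beyond specification and the Bowen property}, J. Lond. Math. Soc. \textbf{87} (2013); arXiv:1106.3575.

\bibitem{CT4} V. Climenhaga and D. J. Thompson, \emph{Unique equilibrium states for flows and homeomorphisms with non-uniform structure}, Adv. Math. \textbf{303} (2016); arXiv:1505.03803.

\bibitem{CTY} V. Climenhaga, D. J. Thompson and K. Yamamoto, \emph{Large deviations for systems with non-uniform structure}, Trans. Amer. Math. Soc. \textbf{369} (2017); arXiv:1304.5497.

\bibitem{Co1} H. Comman, \emph{Strengthened large deviations for rational maps and full shifts, with unified proof}, Nonlinearity \textbf{22} (2009).

\bibitem{Co2} H. Comman, \emph{Criteria for the density of the graph of the entropy map restricted to ergodic states}, Ergodic Theory Dynam. Systems \textbf{37} (2017); arXiv:1512.05858.

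\bibitem{CS} Y. Coud\`ene and B. Schapira, \emph{Generic measures for geodesic flows on nonpositively curved manifolds}, J. \'Ec. polytech. Math. \textbf{1} (2014); arXiv:1401.5282.

\bibitem{CJPS} N. Cuneo, V. Jak\v{s}i\'c, C.-A. Pillet and A. Shirikyan, \emph{Large deviations and fluctuation theorem for selectively decoupled measures on shift spaces}, Rev. Math. Phys. \textbf{31} (2019); arXiv:1712.09038.

\bibitem{DZ} A. Dembo and O. Zeitouni, \emph{Large deviations techniques and applications}, 2nd ed., Springer, 1998.

\bibitem{EKW} A. Eizenberg, Y. Kifer and B. Weiss, \emph{Large deviations for $\mathbb Z^d$-actions}, Comm. Math. Phys. \textbf{164} (1994).

\bibitem{Fe} J. Feldman, \emph{New $K$-automorphisms and a problem of Kakutani}, Israel J. Math. \textbf{24} (1976).

\bibitem{Ka} A. Katok, \emph{Lyapunov exponents, entropy and periodic orbits for diffeomorphisms}, Publ. Math. IH\'ES \textbf{51} (1980).

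\bibitem{KL} D. Kwietniak and M. {\L}\k{a}cka, \emph{Feldman--Katok pseudometric and the GIKN construction of nonhyperbolic ergodic measures}, arXiv:1702.01962.

\bibitem{PS} C.-E. Pfister and W. G. Sullivan, \emph{Large deviations estimates for dynamical systems without the specification property. Application to the $\beta$-shifts}, Nonlinearity \textbf{18} (2005).

\bibitem{Va} P. Varandas, \emph{Non-uniform specification and large deviations for weak Gibbs measures}, J. Stat. Phys. \textbf{146} (2012); arXiv:0906.3350.

\bibitem{Wa} P. Walters, \emph{An introduction to ergodic theory}, Springer, 1982.

\end{thebibliography}

\end{document}
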